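\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ddc}{dd^c}
\newcommand{\supp}{{\rm supp}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Ch}{\widehat{\mathscr{C}}}
\newcommand{\Dc}{\mathscr{D}}
\newcommand{\Pc}{\mathscr{P}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{On the extremality of Green currents of meromorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Green current of a meromorphic map whose dynamical degrees satisfy $\lambda_2<\lambda_1^2$ is extremal among all positive closed currents, unless the map factors over a self-map of degree $\lambda_1$ of a curve. Moreover, the cone of invariant currents has at most three extremal rays, which answers a question of Guedj. No invertibility is assumed: both facts come from the description of a compact convex set of currents on which the map acts.
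\end{abstract}

\section{Introduction}
The {\em Green current} is the basic object in the study of a meromorphic map by pluripotential methods. For H\'enon maps, Forn{\ae}ss-Sibony \cite{FS} showed that it is {\em extremal}: the only positive closed currents which it dominates are its multiples. This is the counterpart for currents of the irreducibility of a hypersurface. In this article we determine when the same property holds for non-invertible maps, under a gap condition on the first two dynamical degrees.

Let $f$ be a dominant meromorphic self-map of a compact connected K\"ahler manifold $(X,\omega)$ of dimension $k\geq2.$ Its {\em dynamical degrees} \cite{DS04} are
$$\lambda_p:=\lim_{n\to\infty}\Big(\int_X(f^n)^*\omega^p\wedge\omega^{k-p}\Big)^{1/n}.$$
We write $\lambda:=\lambda_1$ and we always assume that
\begin{equation}\label{eq-gap}
\lambda_2<\lambda^2.
\end{equation}
Positive closed currents will be of bidegree $(1,1),$ and we call such a current {\em diffuse} if it gives no mass to hypersurfaces. By a {\em Green current} of $f$ we mean a non-zero diffuse current $T$ which satisfies $f^*T=\lambda T$ and has minimal singularities: each positive closed current $S$ with $f^*S=\lambda S$ and with the same mass as $T$ can be written $T+\ddc u$ with $u$ bounded from above. Finally, $f$ is said to be {\em fibered} if there are a non-constant meromorphic map $\pi\colon X\dashrightarrow C$ to a compact Riemann surface and a holomorphic map $g\colon C\to C$ {\em of degree $\lambda$} such that $\pi\circ f=g\circ\pi.$

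The main theorem says that these fibrations are the only obstruction to extremality.
\begin{theorem}\label{th-main}
Let $f$ be a dominant meromorphic self-map of a compact K\"ahler manifold with $\lambda_2<\lambda_1^2.$ A Green current of $f$ is extremal in the cone of all positive closed currents if and only if $f$ is not fibered.
\end{theorem}
For birational maps, extremality is known and its proof relies on the inverse map, which allows one to write a current dominated by $T$ as a normalized pull-back by $f^n$ of another one (see \cite{Sib}, \cite{Gue10}). Guedj \cite{Gue05} also constructed extremal currents adapted to some polynomial endomorphisms. For general non-invertible maps, as far as we know, $T$ was only known to be extremal among {\em invariant} currents \cite{Gue10}, \cite{DDG}. Green currents exist in the following two classical situations.
\begin{theorem}[\cite{Sib}, \cite{DDG}]\label{th-exist}
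Assume that $(f^n)^*=(f^*)^n$ on $H^{1,1}(X)$ for all $n\geq1.$ Then $f$ has a Green current if
\begin{itemize}
\item $X=\Pb^k$ and $f$ has algebraic degree $d\geq2,$ in which case $\lambda=d,$ or
\item $X$ is a surface and $f$ has small topological degree, i.e. $\lambda_2<\lambda_1.$
\end{itemize}
\end{theorem}
Maps satisfying the first assumption of this theorem are called {\em algebraically stable}. On a surface, $\lambda_2$ is the topological degree, and it is a multiple of $\lambda$ when $f$ is fibered. On $\Pb^2,$ it equals $d^2$ only for holomorphic maps. This gives the following consequence.
\begin{corollary}
The Green current of an algebraically stable rational map of $\Pb^2$ with at least one point of indeterminacy is extremal unless the map is fibered. The Green current of an algebraically stable surface map of small topological degree is always extremal.
\end{corollary}
Theorem \ref{th-main} fails without \eqref{eq-gap}. The map $[x^2:y^2:z^2]$ is fibered, and its Green current is extremal by a theorem of Demailly \cite{Dem82}. We do not treat holomorphic endomorphisms of $\Pb^k,$ for which $\lambda_2=\lambda_1^2.$

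In the context of maps of small topological degree, Guedj \cite[\S4.3.2]{Gue10} asked for a description of the cone of all positive closed currents such that $f^*S=\lambda S.$ See \cite{FS}, \cite{CG} for results on polynomial automorphisms. For a rational map of $\Pb^1,$ this cone is described by the equilibrium measure and at most two exceptional points \cite{FLM}, \cite{Lyu}. The first point below shows that the picture is the same under \eqref{eq-gap}. The other two need no stability assumption. For a diffuse current $T,$ let $f^\circ T$ be the current $f^*T$ with its divisorial part removed.
\begin{theorem}\label{th-cone}
Let $f$ be as in Theorem \ref{th-main}.
\begin{itemize}
\item[\textbf{1)}] If $f$ has a Green current $T$ then the cone of positive closed currents $S$ with $f^*S=\lambda S$ is generated by $T$ and at most two currents carried by pluripolar sets.
\item[\textbf{2)}] If $f$ is not fibered then each diffuse current $T$ with $f^\circ T=\lambda T$ is a sum of at most three extremal currents.
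\item[\textbf{3)}] If $f$ is not fibered then, up to a scalar, there is at most one non-zero positive closed current $T$ which gives no mass to pluripolar sets and satisfies $f^\circ T=\lambda T.$ When it exists, it is extremal.
\end{itemize}
\end{theorem}
The bound in \textbf{1)} is attained by $f(x,y)=(x^2y,xy)$ on $\Pb^1\times\Pb^1.$ Here, some function $t=a\log|x|+b\log|y|$ with $a,b>0$ satisfies $t\circ f=\lambda t,$ and both $a[x=0]+b[y=0]$ and $a[x=\infty]+b[y=\infty]$ are invariant. We will see that, apart from fibered maps, additional invariant currents always come from such a function $t.$

The proofs use the fact that \eqref{eq-gap} forces the self-intersection of $T$ to tend to zero under blow-ups. For cohomology classes, this idea is due to Boucksom-Favre-Jonsson \cite{BFJ} and Dang-Favre \cite{DF}. We deduce that a decomposition of $T$ produces functions whose complex differentials are all parallel. If two of them are independent, we get a fibration, in the tradition of the Castelnuovo-de Franchis theorem and of \cite{NR}, \cite{Tot}. Otherwise, we find either a holomorphic $1$-form or a single function on which all the others depend. A related situation was studied by Koike \cite{Koi} for smooth semi-positive forms. In our setting no regularity is available, and a Green current can even be carried by a pluripolar set \cite{Buf}.

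\bigskip

\noindent\textbf{\textit{Organization of the paper.}} In Section \ref{sec-iso}, we attach a compact convex set $\Cc$ to an invariant current. Section \ref{sec-convex} describes this set. It is the technical part of the paper and it involves no dynamics. The action of $f$ on $\Cc$ is studied in Section \ref{sec-proof}, where Theorem \ref{th-main} and Theorem \ref{th-cone} are proved.

\section{Invariant currents and isotropic currents}\label{sec-iso}
Except for Riemann surfaces, all manifolds are compact, connected, K\"ahler and of dimension $k.$ The class of a current $S$ is denoted by $\{S\},$ and $a\leq b$ means that the class $b-a$ contains a positive current. The mass of $S$ is $\|S\|:=\int S\wedge\omega^{k-1}.$

A {\em cover} of $X$ is a dominant meromorphic map $\rho\colon Y\dashrightarrow X.$ If $S$ is diffuse, $\rho^\circ S$ is the diffuse current which equals $\rho^*S$ on a dense Zariski open set. This operation is compatible with composition. When $\rho$ is holomorphic, $\rho^*S-\rho^\circ S$ is an effective real divisor which is {\em contracted}, i.e. its image has codimension at least $2.$

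Note that a contracted real divisor $D$ with $\{D\}=0$ vanishes. Indeed, write $D=\ddc v.$ The maximum of $\pm v$ on the generic fibers of $\rho$ defines a plurisubharmonic (p.s.h.) function outside a set of codimension $2$ of $X.$ It is therefore constant, so $v$ is bounded and $D=0.$

Let $\omega'$ be a K\"ahler form, or the pull-back of one by a modification, and set $Q(a,b):=a\cdot b\cdot\{\omega'\}^{k-2}$ for real $(1,1)$-classes. We need two facts about $Q.$
\begin{itemize}
\item By the Hodge index theorem, $Q$ is negative semi-definite on the orthogonal of $\{\omega'\},$ and negative definite there if $\omega'$ is K\"ahler.
\item If $a$ is the class of a diffuse current and $b\geq0$ then $Q(a,b)\geq0.$ Indeed, by \cite{Dem92}, $a$ is a limit of classes of positive currents which are smooth outside analytic sets of codimension at least $2,$ and these can be wedged with any positive closed $(1,1)$-current.
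\end{itemize}
In particular, when $\omega'$ is K\"ahler, two diffuse currents whose classes are $Q$-orthogonal have proportional classes.

\begin{definition}\label{def-iso}
A non-zero diffuse current $T$ on $X$ is \emph{isotropic} if for every cover $\rho\colon Y\dashrightarrow X,$ every K\"ahler form $\omega_Y$ and every $\epsilon>0,$ there are a modification $\sigma\colon Y'\to Y$ and a smooth closed semi-positive $(1,1)$-form $\theta$ on $Y'$ such that
$$\{(\rho\sigma)^\circ T\}\leq\{\theta\}\quad\text{and}\quad\int_{Y'}\theta^2\wedge\sigma^*\omega_Y^{k-2}\leq\epsilon.$$
\end{definition}
If $T$ is isotropic then so is $\rho^\circ T$ for every cover $\rho.$
\begin{lemma}\label{le-iso}
A non-zero diffuse current $T$ such that $f^\circ T=\lambda T$ is isotropic.
\end{lemma}
\begin{proof}
Choose modifications $\sigma_n$ of $Y,$ all dominating $\sigma_0,$ such that $\rho_n:=\rho\sigma_n$ and $f_n:=f^n\rho\sigma_n$ are holomorphic. The class of $\rho_0^*\omega$ is big, so there is $A>0$ such that $\{T\}\leq A\{\omega\}$ and $\{\sigma_n^*\omega_Y\}\leq A\{\rho_n^*\omega\}$ for all $n.$ Put $\theta_n:=A\lambda^{-n}f_n^*\omega.$ Then $\{\rho_n^\circ T\}=\lambda^{-n}\{f_n^\circ T\}\leq\{\theta_n\}$ and, since all the forms involved are semi-positive,
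$$\int\theta_n^2\wedge\sigma_n^*\omega_Y^{k-2}\leq A^k(\deg\rho)\,\lambda^{-2n}\int_X(f^n)^*\omega^2\wedge\omega^{k-2}.$$
This tends to $0$ by \eqref{eq-gap}.
\end{proof}

We now recall some pluripotential theory. A function is {\em d.s.h.} if it is a difference of two quasi-p.s.h. functions \cite{DS10}. It is then defined outside a pluripolar set and belongs to $W^{1,1}.$ It belongs to $W^{1,2}$ if it is bounded. This class is stable under pull-back and push-forward by covers.

We denote by $\langle S\rangle$ and $\langle S\wedge S'\rangle$ the non-pluripolar products \cite{BT}, \cite{BEGZ}. On the set where the local potentials are larger than $-j,$ they are the Bedford-Taylor products of the potentials truncated at $-j.$ They are local for the plurifine topology and obey the usual chain rule. The current $\langle S\rangle$ is closed, and $S-\langle S\rangle$ is carried by the poles of the potential. We say that $S$ is {\em non-pluripolar} if $\langle S\rangle=S$ and {\em pluripolar} if $\langle S\rangle=0.$

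If $\psi$ is a negative p.s.h. function on a ball, the p.s.h. cut-off functions
\begin{equation}\label{eq-cut}
\psi_j:=\max(1+\psi/j,0)\quad\text{satisfy}\quad 2\,d\psi_j\wedge d^c\psi_j\leq\ddc(\psi_j^2).
\end{equation}
They increase to $1$ outside $\{\psi=-\infty\},$ so $\psi_j\to1$ in $W^{1,2}_{\rm loc}.$ If $w$ is a bounded d.s.h. function, an integration by parts then gives $(1-\psi_j)\ddc w\to0.$ Hence {\em $\ddc w$ gives no mass to pluripolar sets.}

For the rest of this section and the next one, $T$ is an isotropic current and $\omega$ is scaled so that $\|T\|=1.$ Let $\Pc$ be the set of d.s.h. functions $u$ such that
$$\rho^\circ T+\ddc(u\circ\rho)\geq0\quad\text{for every cover }\rho.$$
Let $\Dc$ be the real vector space spanned by $\Pc,$ and define
$$\Cc:=\{T+\ddc u\,|\,u\in\Pc\},\qquad\Ch:=\Rb_+\Cc.$$
The condition for $\rho$ follows by push-forward from the condition for $\rho\sigma,$ where $\sigma$ is any holomorphic cover of $Y.$ Thus $\Cc$ consists of the currents $R\in\{T\}$ such that
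$$\rho^*R\geq D_\rho:=\rho^*T-\rho^\circ T$$
for every holomorphic cover $\rho.$ It is a compact convex set.

Suppose that $R,R'\in\Cc$ and $R-R'=\ddc u.$ If $\Phi$ is convex with $0\leq\Phi'\leq1$ then $(x,y)\mapsto y+\Phi(x-y)$ is convex, non-decreasing in each variable and commutes with the addition of constants. Therefore $R'+\ddc\Phi(u)\in\Cc.$ When $\Phi$ is smooth,
\begin{equation}\label{eq-chain}
\langle R'+\ddc\Phi(u)\rangle=\Phi''(u)\,du\wedge d^cu+\Phi'(u)\langle R\rangle+(1-\Phi'(u))\langle R'\rangle.
\end{equation}
It follows that $\Phi(u)\in\Dc$ whenever $u\in\Dc$ and $\Phi'$ has bounded variation. Taking $\Phi(x)=\log(1+e^x),$ we also see that for each $u\in\Dc$ there are a continuous function $h>0$ and a current $R_u\in\Cc$ such that
\begin{equation}\label{eq-dom}
h(u)\,du\wedge d^cu\leq R_u.
\end{equation}

\begin{lemma}\label{le-face}
Let $R\in\Ch$ and let $S\leq R$ be a diffuse current. Then $S$ and $R-S$ belong to $\Ch,$ and $\{\rho^\circ S\}=\|S\|\{\rho^\circ T\}$ for every holomorphic cover $\rho.$ In particular, a diffuse extreme point of $\Cc$ is extremal among all positive closed currents.
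\end{lemma}
\begin{proof}
We can assume that $R\in\Cc.$ For every holomorphic cover,
\begin{equation}\label{eq-strict}
\rho^\circ S\leq\rho^*R-D_\rho,
\end{equation}
since this holds on a Zariski open set which carries the left-hand side. Fix $\rho,$ let $\sigma$ and $\theta$ be as in Definition \ref{def-iso}, and let $Q$ be associated to $\sigma^*\omega_Y.$ By \eqref{eq-strict} for $\rho\sigma,$ the classes $a$ and $b$ of $(\rho\sigma)^\circ S$ and $(\rho\sigma)^\circ T$ satisfy $a\leq b\leq\{\theta\}.$ So $Q(a,a),$ $Q(a,b)$ and $Q(b,b)$ lie in $[0,\epsilon].$

Let $s\in[0,1]$ be such that $c:=\{\rho^\circ S\}-s\{\rho^\circ T\}$ satisfies $c\cdot\{\omega_Y\}^{k-1}=0.$ Both $a-sb$ and $\sigma^*c$ are $Q$-orthogonal to $\{\sigma^*\omega_Y\},$ and $Q(a-sb,\sigma^*c)=Q(\sigma^*c,\sigma^*c).$ The Cauchy-Schwarz inequality gives
$$|c^2\cdot\{\omega_Y\}^{k-2}|\leq|Q(a-sb,a-sb)|\leq2\epsilon.$$
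As $\epsilon$ is arbitrary, $c=0.$ Pushing forward to $X$ gives $\{S\}=s\{T\},$ so $s=\|S\|.$

Now $\rho^*S-\rho^\circ S-sD_\rho$ is a contracted divisor whose class is zero, so it vanishes. Hence $\rho^*S\geq sD_\rho$ and, by \eqref{eq-strict}, $\rho^*(R-S)\geq(1-s)D_\rho.$
\end{proof}

The next lemma expresses that the functions in $\Dc$ are constant along the currents in $\Cc.$
\begin{lemma}\label{le-integral}
Let $u,v\in\Dc.$
\begin{itemize}
\item[\textbf{1)}] We have $\partial u\wedge\partial v=0$ almost everywhere.
\item[\textbf{2)}] If $S\in\Ch$ is non-pluripolar and $F\geq0$ is a bounded Borel function then $F(u)S\in\Ch.$
\item[\textbf{3)}] An extreme point $R$ of $\Cc$ is either pluripolar or non-pluripolar. In the second case, $u$ is constant almost everywhere for the trace measure of $R.$
\end{itemize}
\end{lemma}
\begin{proof}
We first check that $\langle R\wedge S\rangle=0$ for all $R,S\in\Cc.$ Take $\sigma$ and $\theta$ from Definition \ref{def-iso} with $\rho={\rm id}.$ The currents $\sigma^*R-D_\sigma$ and $\sigma^*S-D_\sigma$ are dominated by positive closed currents in $\{\theta\}.$ Truncations of $\theta$-p.s.h. functions are bounded and $\theta$-p.s.h., so $\int\langle R\wedge S\rangle\wedge\omega^{k-2}\leq\epsilon.$

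After scaling $u,$ we can write on a small ball $S=\ddc\varphi_0$ and $u=\varphi_1-\varphi_2,$ where the $\varphi_i$ are negative potentials of currents in $\Cc.$ Let $S_j$ and $u_j$ be obtained by truncating the $\varphi_i$ at $-j.$ Let $\psi_j$ be given by \eqref{eq-cut} with $\psi=\varphi_0+\varphi_1+\varphi_2.$ The chain rule which gave \eqref{eq-dom}, together with $\langle R_u\wedge S\rangle=0,$ shows that
\begin{equation}\label{eq-zero}
du_j\wedge d^cu_j\wedge S_j=0\quad\text{on }\{\psi_j>0\}.
\end{equation}
By convolution and Fatou's lemma, this Bedford-Taylor product dominates the pointwise product of $du_j\wedge d^cu_j$ with the absolutely continuous part of $S_j.$ The choice $S=R_v$ gives \textbf{1)}.

For \textbf{2)}, assume first that $F$ is smooth and put $w_j:=\psi_jF(u_j).$ Then $w_jS_j=\psi_jF(u)S$ converges to $F(u)S.$ By \eqref{eq-zero} and \eqref{eq-cut},
$$dw_j\wedge d^cw_j\wedge S_j\leq\|F\|_\infty^2\,\ddc(\psi_j^2S_j)=\|F\|_\infty^2\,\ddc(\psi_j^2S)\longrightarrow0.$$
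The masses of the $S_j$ are locally bounded, so $d(w_jS_j)\to0$ by the Cauchy-Schwarz inequality. Thus $F(u)S$ is closed. This extends to bounded Borel functions by approximation, and Lemma \ref{le-face} gives \textbf{2)}.

Finally, Lemma \ref{le-face} shows that $\langle R\rangle$ and $R-\langle R\rangle$ belong to $\Ch.$ One of them vanishes if $R$ is extreme. The last assertion follows from \textbf{2)}.
\end{proof}

\section{Geometry of the convex set $\Cc$}\label{sec-convex}
A {\em first integral} of a diffuse current $S$ is a non-constant meromorphic function $p$ such that $dp\wedge S=0$ on a dense Zariski open set. Let $\sigma$ be a modification on which $p$ becomes a holomorphic map to $\Pb^1.$ By positivity, the condition means that $\{\sigma^\circ S\}$ is $Q$-orthogonal to the class of a fiber. By Lemma \ref{le-face}, all the non-zero diffuse currents in $\Ch$ have the same first integrals.

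The goal of this section is the following description.
\begin{theorem}\label{th-convex}
Assume that $T$ has no first integral and that no non-zero holomorphic $1$-form $\eta$ satisfies $\eta\wedge T=0.$ If $\Cc\neq\{T\}$ then there is $t\in\Dc,$ whose essential range is an interval with endpoints $-\infty\leq\alpha<\beta\leq+\infty,$ such that
\begin{itemize}
\item $\ddc t=L_\alpha-L_\beta$ with $L_\alpha,L_\beta\in\Cc,$ and $L_\alpha$ (resp. $L_\beta$) is pluripolar if $\alpha$ (resp. $\beta$) is infinite,
\item if $L_s:=L_\beta+\ddc(t-s)^+$ for $\alpha<s<\beta$ then $m\mapsto\int L_s\,dm(s)$ is an affine homeomorphism from the probability measures on $[\alpha,\beta]$ onto $\Cc,$
\item each element of $\Dc$ is a Lipschitz function of $t.$
\end{itemize}
\end{theorem}
We keep the two assumptions of this theorem until the end of the section. The first one enters through the next lemma. Its proof uses Alexander's theorem \cite{Ale}: a closed locally rectifiable current of bidimension $(q,q)$ on a complex manifold is a holomorphic chain.
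\begin{lemma}\label{le-rank}
For all $u_1,u_2\in\Dc,$ we have $du_1\wedge du_2=0$ almost everywhere.
\end{lemma}
\begin{proof}
Suppose that $\Xi:=du_1\wedge du_2$ is not zero. By truncation, we can assume that $U:=(u_1,u_2)$ is bounded. By Lemma \ref{le-integral}, at almost every point $\Xi$ is a real multiple of $i\partial u_1\wedge\bar\partial u_1.$ Write $\Xi=\Xi^+-\Xi^-$ according to the sign of this multiple. By \eqref{eq-dom}, the integrable forms $\Xi^\pm$ are dominated by an element of $\Ch.$ If $F$ is smooth on $\Rb^2$ and $\partial G/\partial y_1=F$ then $F(U)\Xi=d(G(U)du_2)$ is exact.

Up to a null set, $\{\Xi\neq0\}$ is a countable disjoint union $E$ of compact sets on each of which $U$ and $dU$ agree with a $C^1$ map and its differential. The coarea formula gives
$$F(U)\,\Xi=\int_{\Rb^2}F(y)Z_y\,dy,$$
where $Z_y$ is the current of integration on the oriented rectifiable set $E\cap U^{-1}(y).$ Its tangent spaces $\ker dU=\ker\partial u_1$ are complex hyperplanes. For almost every $y,$ the current $Z_y$ has finite mass, is closed and has zero class. By Alexander's theorem it is a divisor $Z_y^+-Z_y^-.$

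We have $F(U)\Xi^\pm=\int F(y)Z_y^\pm dy.$ For bounded $F\geq0$ these currents are therefore closed, and they belong to $\Ch$ by Lemma \ref{le-face}. Lebesgue's differentiation theorem gives $Z_y^\pm\in\Ch$ for almost every $y.$ Hence $Z_y=\ddc v_y$ with $v_y\in\Dc.$

As $\Xi$ is not carried by a hypersurface, we can find two non-zero such divisors $Z_y$ and $Z_{y'}$ with different supports. The forms $\partial v_y$ and $\partial v_{y'}$ are closed and meromorphic, with different poles. By Lemma \ref{le-integral}, $\partial v_{y'}=p\,\partial v_y$ for a non-constant meromorphic function $p,$ and then $dp\wedge\partial v_y=0.$ Since $\partial u_1\wedge\partial v_y=0,$ the function $p$ is a first integral of $\Xi^++\Xi^-,$ hence of $T.$ This is a contradiction.
\end{proof}

We call {\em height function} a function $u\in\Dc$ such that $\ddc u$ is the difference of two distinct extreme points of $\Cc.$ We denote its essential bounds by $\alpha<\beta,$ and we write
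$$\ddc u=L_\alpha-L_\beta,\qquad L_s:=L_\beta+\ddc(u-s)^+\in\Cc\quad\text{for }\alpha<s<\beta,$$
where $L_\alpha$ and $L_\beta$ are the two extreme points. A {\em density} is a smooth function $\chi\geq0$ on $\Rb$ with compact support and integral $1.$ We let $\Phi_\chi$ be the solution of $\Phi''=\chi$ which vanishes near $-\infty.$
\begin{lemma}\label{le-height}
Let $u$ be a height function.
\begin{itemize}
\item[\textbf{1)}] The current $L_\beta$ is either pluripolar, or non-pluripolar and carried by $\{u=\beta\}$ with $\beta$ finite. The same holds for $\alpha.$
\item[\textbf{2)}] If $\chi$ is a density supported in $(\alpha,\beta)$ then
$$\Theta_\chi:=\chi(u)\,du\wedge d^cu=L_\beta+\ddc\Phi_\chi(u)\in\Cc.$$
\item[\textbf{3)}] For $\alpha<s<\beta,$ the current $L_s$ is non-pluripolar and carried by $\{u=s\}.$ In particular, it is singular with respect to $L_\alpha+L_\beta.$
\end{itemize}
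\end{lemma}
\begin{proof}
For any density $\chi,$ let $M_\chi:=L_\beta+\ddc\Phi_\chi(u).$ Two such currents differ by the $\ddc$ of a bounded function, so $P:=M_\chi-\langle M_\chi\rangle$ does not depend on $\chi.$ Both $P$ and $M_\chi-P$ belong to $\Ch.$ When $\chi$ is translated to $+\infty$ or to $-\infty,$ the current $M_\chi$ tends to $L_\beta$ or to $L_\alpha.$ These points are extreme, so $P$ is proportional to both of them. Hence $P=0.$

If $L_\beta$ is not pluripolar then by Lemma \ref{le-integral} it is non-pluripolar and carried by a level $\{u=b\},$ with $b\leq\beta$ finite. If $b<\beta,$ take $\chi$ supported in $(\max(\alpha,b),\beta).$ Then \eqref{eq-chain} gives $M_\chi\geq L_\beta,$ and the masses are equal. So $\Phi_\chi(u)$ is constant, which contradicts the definition of $\alpha$ and $\beta.$ The same argument for $-u$ completes \textbf{1)}.

The point \textbf{2)} now follows from \eqref{eq-chain}. The current $L_s$ differs from $\Theta_\chi$ by the $\ddc$ of a bounded function, so it is non-pluripolar. By plurifine locality, it equals $\langle L_\beta\rangle$ on $\{u<s\}$ and $\langle L_\alpha\rangle$ on $\{u>s\}.$ It vanishes on both sets by \textbf{1)}.
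\end{proof}

Let $\nu:=du\wedge d^cu\wedge\omega^{k-1}.$ The point \textbf{2)} shows that $u_*\nu$ is the Lebesgue measure on $(\alpha,\beta).$ It also gives $d(\xi(u)d^cu)=\xi'(u)\,du\wedge d^cu$ for $\xi\in C_c^\infty(\alpha,\beta).$ Thus, for each bounded $w\in W^{1,2}(X),$
\begin{equation}\label{eq-flux}
\int w\,\xi'(u)\,d\nu=-\int\xi(u)\,dw\wedge d^cu\wedge\omega^{k-1}.
\end{equation}

The sets $\{u>s\}$ need not be open, but they are connected in the following weak sense. As in \cite{Taf} for the supports of attracting currents, a locally constant function is used to split an extreme point.
\begin{lemma}\label{le-connected}
Let $u$ be a height function and $\alpha<s<\beta.$ If $w\in W^{1,2}(X)$ satisfies $dw=0$ almost everywhere on $\{u>s\}$ then $w$ is constant almost everywhere on this set. The same holds for $\{u<s\}.$
\end{lemma}
\begin{proof}
After composing $w$ with an injective Lipschitz function, we can assume that $0\leq w\leq1.$ Let $\chi_1,\chi_2$ be densities with disjoint supports in $(s,\beta),$ and let $\Phi_i,\Theta_i$ be associated to $\chi_i.$ The function $z:=\Phi_1(u)-\Phi_2(u)$ is bounded, belongs to $W^{1,2}$ and vanishes on $\{u\leq s\}.$ Moreover, $\ddc z=\Theta_1-\Theta_2$ is integrable. The product rule gives
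\begin{equation}\label{eq-product}
\ddc(wz)=w\Theta_1-w\Theta_2.
\end{equation}
So $w\Theta_1+(1-w)\Theta_2$ is closed, and it belongs to $\Ch$ by Lemma \ref{le-face}. Its two terms live on disjoint ranges of $u.$ By Lemma \ref{le-integral}, each of them is closed. Hence $w\Theta_2$ and $(1-w)\Theta_2$ belong to $\Ch.$ By \eqref{eq-product}, the mass of $w\Theta_2$ is $c:=\|w\Theta_1\|.$

Let the support of $\chi_2$ tend to $\beta.$ Then $\Phi_2(u)\to0$ in $L^1$ and $\Theta_2\to L_\beta.$ As $L_\beta$ is extreme, $w\Theta_2\to cL_\beta.$ It follows from \eqref{eq-product} that $v:=(w-c)\Phi_1(u)$ satisfies
$$\ddc v=(w-c)\Theta_1.$$
Thus $\Delta v$ is integrable, and Kato's inequality gives $\Delta|v|\geq{\rm sign}(v)\Delta v\geq0.$ So $|v|$ is constant. It vanishes on $\{u<s\},$ hence everywhere. This means that $w=c$ on $\{u>\min\supp(\chi_1)\},$ and we let this minimum decrease to $s.$ For $\{u<s\},$ replace $u$ by $-u.$
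\end{proof}

\begin{lemma}\label{le-function}
Let $u$ be a height function and $v\in\Dc.$ There are Borel functions $\Psi$ and $\kappa$ such that $v=\Psi(u)$ and $dv=\kappa(u)\,du$ almost everywhere on $\{du\neq0\}.$ If $v$ is bounded then, for almost all $s<s'$ in $(\alpha,\beta),$
\begin{equation}\label{eq-increment}
\Psi(s')-\Psi(s)=\int_{\{s<u<s'\}}dv\wedge d^cu\wedge\omega^{k-1}.
\end{equation}
\end{lemma}
\begin{proof}
By truncation, it suffices to treat a bounded $v.$ Let $\Psi(u)$ be the conditional expectation of $v$ given $u$ for the measure $\nu,$ and set $q:=v-\Psi(u).$ For $I=[s,s']\subset(\alpha,\beta),$ let $u_I:=\max(s,\min(u,s'))$ and
$$\gamma_I:=q\,du_I=\one_I(u)\,q\,du.$$
This $L^2$ form is closed, since $d(v\,du_I)=dv\wedge du_I=0$ by Lemma \ref{le-rank} and $\Psi(u)du_I$ is the differential of a Lipschitz function of $u_I.$

We claim that $\gamma_I$ is exact. Let $\eta$ be the holomorphic $1$-form such that $\eta+\bar\eta$ is cohomologous to $\gamma_I.$ Take $\sigma\colon X'\to X$ and $\theta$ from Definition \ref{def-iso} with $\rho={\rm id},$ and put $\Omega:=\theta\wedge\sigma^*\omega^{k-2}.$ Bounded d.s.h. functions remain so on $X'.$ Hence $\gamma_I$ pulls back to a closed $L^2$ form, which is still cohomologous to $\eta+\bar\eta$ because $\sigma_*$ is an isomorphism on $H^1.$ On $X',$ we get $\int i\eta\wedge\bar\eta\wedge\Omega=\int i\gamma_I^{1,0}\wedge\bar\eta\wedge\Omega.$ Fix a density $\chi$ supported in $(\alpha,\beta)$ and positive on $I.$ The Cauchy-Schwarz inequality and Lemma \ref{le-face} give
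$$\int_X i\eta\wedge\bar\eta\wedge T\wedge\omega^{k-2}\leq\int_{X'}i\eta\wedge\bar\eta\wedge\Omega\leq A\int_{X'}\sigma^\circ\Theta_\chi\wedge\Omega\leq A\epsilon,$$
with $A$ independent of $\epsilon.$ So $\eta\wedge T=0,$ and $\eta=0$ by assumption.

Write $\gamma_I=dw_I$ with $w_I\in W^{1,2}.$ By Lemma \ref{le-connected}, we can assume that $w_I=0$ on $\{u<s\},$ and $w_I$ equals a constant $c$ on $\{u>s'\}.$ Apply \eqref{eq-flux} to the truncations of $w_I,$ with $\xi=1$ on $I.$ This gives $c=\int_{\{u\in I\}}q\,d\nu=0.$ Next, apply \eqref{eq-flux} to the truncations of $|w_I|,$ with $\xi(r)=r-s$ on $I.$ We obtain
$$\int|w_I|\,d\nu\leq\|q\|_\infty|I|^2.$$
If $I$ is cut into $N$ equal intervals $I_j$ then $w_I=\sum w_{I_j},$ so this bound can be divided by $N.$ Hence $w_I=0$ almost everywhere on $\{du\neq0\}.$ Then $dw_I=0$ almost everywhere on this set. As $I$ is arbitrary, $q=0$ there.

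By Lemma \ref{le-rank}, $dv=K\,du$ on $\{du\neq0\}$ for some $K\in L^2(\nu).$ Formula \eqref{eq-flux} says that the distribution $\Psi'$ is the conditional expectation of $K$ given $u.$ This proves \eqref{eq-increment} and shows that $\Psi$ has a representative in $W^{1,2}_{\rm loc}(\alpha,\beta).$ Since $u_*\nu$ is the Lebesgue measure, $\Psi(u_I)$ belongs to $W^{1,2}(X)$ and its differential is $\Psi'(u)du_I.$ Two Sobolev functions have the same differential almost everywhere on the set where they agree, so $K=\Psi'(u).$
\end{proof}

\begin{lemma}\label{le-slope}
In Lemma \ref{le-function}, if $v$ is also a height function then $\kappa=\pm\one_J$ almost everywhere on $(\alpha,\beta),$ for some possibly empty interval $J.$
\end{lemma}
\begin{proof}
Exchanging the roles of $u$ and $v,$ we have $u=\Psi^*(v)$ on $\{dv\neq0\}.$ Let $\xi\in C_c^\infty(\alpha,\beta)$ and let $\Phi$ be a primitive of $\xi.$ Formula \eqref{eq-increment} for the height function $v$ and the bounded function $\Phi(u)$ reads
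$$\int_{\Psi^*(r)}^{\Psi^*(r')}\xi(s)\,ds=\int_{\{r<v<r'\}}\xi(u)\kappa(u)\,d\nu=\int_{\{r<\Psi<r'\}}\xi(s)\kappa(s)\,ds.$$
For almost all $r<r',$ this holds for a countable dense family of $\xi.$ So $\kappa\one_{\{r<\Psi<r'\}}$ is, up to sign, the indicator function of an interval. Let $r$ and $r'$ tend to the essential bounds of $v.$ The lemma follows since $dv=0$ almost everywhere on the set where $v$ equals one of these bounds.
\end{proof}

The last ingredient forbids triple points. Results of this kind go back to Eremenko-Fuglede-Sodin \cite{EFS}, and a blow-up was used by Tolsa-Volberg \cite{TV} for harmonic measures. We give a proof of the version that we need.
\begin{lemma}\label{le-triple}
For $i=1,2,3,$ let $v_i=\psi_i-\varphi_i\geq0$ be differences of subharmonic functions on a ball of $\Rb^{2k},$ with $v_iv_j=0$ almost everywhere for $i\neq j.$ Assume that $m:=\Delta\psi_i$ does not depend on $i,$ that $m_i:=\Delta\varphi_i$ is singular with respect to $m,$ and that $\psi_i=\varphi_i>-\infty$ at $m$-almost every point. Then $m=0.$
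\end{lemma}
\begin{proof}
Suppose that $m\neq0.$ By the differentiation theorem for measures, there is a point $x$ where $\psi_i=\varphi_i>-\infty$ for all $i$ and such that, as $r\to0,$
$$m_i(B(x,r))=o\big(m(B(x,r))\big)\quad\text{and}\quad\liminf r^{-2k}m(B(x,r))>0.$$
By Jensen's formula, $N(r):=\int_0^rm(B(x,s))s^{1-2k}ds$ is finite, and the mean of $v_i$ on $\partial B(x,r)$ is equivalent to $c_kN(r)$ for a constant $c_k>0.$ Since $N(r)\gtrsim r^2,$ there are $r_n\to0$ with $N(4r_n)\leq17N(r_n).$

The functions $z\mapsto v_i(x+r_nz)/N(r_n)$ are bounded in $L^1(B(0,3)),$ and their Laplacians have bounded mass there. Along a subsequence, they converge in $L^1(B(0,2))$ to non-zero functions $\tilde v_i\geq0$ with $\tilde v_i\tilde v_j=0$ for $i\neq j.$ The rescaled measures $m_i$ tend to $0,$ so $\tilde v_1-\tilde v_2$ is harmonic. It vanishes on $\{\tilde v_3>0\},$ which has positive measure. Thus $\tilde v_1=\tilde v_2,$ which forces $\tilde v_1=0,$ a contradiction.
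\end{proof}

\begin{proof}[Proof of Theorem \ref{th-convex}]
Consider three distinct extreme points $R_1,R_2,R_3$ of $\Cc,$ with quasi-potentials $\varphi_i$ relative to the same smooth form. Let $\{i,j,l\}=\{1,2,3\}.$ Define the height functions $u_{ji}:=\varphi_j-\varphi_i$ and the sets
$$N_i:=\{d\varphi_j=d\varphi_l\neq d\varphi_i\}.$$
Since $u_{ji}=u_{jl}+u_{li},$ Lemma \ref{le-slope} gives $1=\pm\one_J\pm\one_{J'}$ almost everywhere on the range of $u_{ji}.$ So $J$ and $J'$ are complementary intervals. Hence, up to null sets, $\{du_{ji}\neq0\}$ is the disjoint union of $N_i$ and $N_j,$ and if neither of them is null then they lie on opposite sides of an interior level $s$ of $u_{ji}.$ In particular, at most one of the three sets is null.

If $N_i$ is not null, the form $\one_{N_i}du_{ji}=\one_{N_i}du_{li}$ is thus the differential of a function $v_i,$ defined up to a constant. In terms of $u_{ji},$ there are two possibilities.
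\begin{itemize}
\item[(a)] Either $N_i$ lies above $N_j$ and $v_i=(u_{ji}-s)^+,$ or $N_j$ is null and $v_i=u_{ji}.$ Then $\ddc v_i=L-R_i$ with $L\in\Cc.$
\item[(b)] The set $N_i$ lies below $N_j,$ which is not null, and $v_i=\min(u_{ji},s).$ Then $\ddc v_i=R_j-L,$ where $L\in\Cc$ is singular with respect to $R_i+R_j$ by Lemma \ref{le-height}.
\end{itemize}
The case (b) does not occur. Indeed, computing $\ddc v_i$ with $u_{li}$ would give $R_j-L=L'-R_i$ or $R_j-L=R_l-L',$ with $L'\in\Cc.$ The first equality implies $L\leq R_i+R_j.$ The second implies $L\leq L',$ hence $L=L'$ and $R_j=R_l.$ Both are absurd.

Suppose that none of the $N_i$ is null, and normalize the essential infimum of each $v_i$ to be $0.$ For each pair $i\neq j$ there is $s$ such that $v_i=(u_{ji}-s)^+$ and $v_j=(s-u_{ji})^+.$ So $v_iv_j=0,$ and $L:=R_i+\ddc v_i$ does not depend on $i.$ By Lemma \ref{le-height}, $L$ is non-pluripolar, carried by $\{v_1=v_2=v_3=0\}$ and singular with respect to the $R_i.$ Taking traces in a chart, this contradicts Lemma \ref{le-triple}. Therefore exactly one of the $N_i$ is null.

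For $R,R'\in\Cc$ with $R-R'=\ddc u,$ consider $\iint|u(x)-u(y)|\,\omega^k(x)\omega^k(y).$ This continuous convex function on $\Cc\times\Cc$ reaches its maximum at a pair $(R_1,R_2)$ of extreme points, which are distinct if $\Cc\neq\{T\}.$ Set $t:=u_{12}$ and let $R_3$ be any other extreme point. If $N_1$ were null then $t$ would equal $(u_{32}-s)^+$ up to a constant, for an interior level $s$ of $u_{32}.$ This contradicts maximality, and the same applies to $N_2.$ So $N_3$ is null and $u_{32}=(t-s)^+$ up to a constant, i.e. $R_3=L_s.$

The map $s\mapsto L_s$ is continuous on $[\alpha,\beta].$ By the Krein-Milman theorem, each element of $\Cc$ is of the form
$$\int L_s\,dm(s)=L_\beta+\ddc\Phi(t),\quad\text{where }\ \Phi'(r)=m([\alpha,r)).$$
This current determines $\Phi',$ hence $m,$ and the formula shows that the elements of $\Dc$ are Lipschitz functions of $t.$ The assertion on infinite endpoints is contained in Lemma \ref{le-height}.
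\end{proof}

\section{Consequences for invariant currents}\label{sec-proof}
We return to the map $f.$ Let $T$ be a diffuse current of mass $1$ with $f^\circ T=\lambda T.$ It is isotropic by Lemma \ref{le-iso}. Let $e$ be the topological degree of $f.$ We have
\begin{equation}\label{eq-action}
u\in\Pc\quad\Longrightarrow\quad\lambda^{-1}u\circ f\in\Pc\ \text{ and }\ \lambda e^{-1}f_*u\in\Pc.
\end{equation}
For the first function, it suffices to use the cover $f\rho$ in the definition of $\Pc.$ For the second one, given $\rho\colon Y\dashrightarrow X,$ consider the tuples $(y,x_1,\dots,x_e)$ where $y$ is generic and the $x_j$ enumerate $f^{-1}(\rho(y)).$ Desingularize a component of the closure of this set. We get holomorphic covers $\sigma\colon Y'\to Y$ and $\rho_j\colon Y'\to X$ with $f\rho_j=\rho\sigma,$ and
$$(\rho\sigma)^\circ T+\lambda e^{-1}\ddc\big((f_*u)\circ\rho\sigma\big)=\lambda e^{-1}\sum_j\big(\rho_j^\circ T+\ddc(u\circ\rho_j)\big)\geq0.$$
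Hence $f$ induces a continuous affine map
$$\Lambda\colon\Cc\to\Cc,\qquad\Lambda(T+\ddc u):=T+\lambda^{-1}\ddc(u\circ f),$$
which fixes $T.$ Both theorems of the Introduction will be derived from the next one.
\begin{theorem}\label{th-action}
Assume that $f$ is not fibered and that $\Cc\neq\{T\}.$ Then the conclusion of Theorem \ref{th-convex} holds, with a function $t$ such that $t\circ f=\pm\lambda t.$ Moreover, $\alpha\in\{-\infty,0\},$ $\beta\in\{0,+\infty\},$ the map $\Lambda$ fixes $L_0$ and preserves $\{L_\alpha,L_\beta\},$ and each fixed point of $\Lambda$ is a convex combination of $L_\alpha,$ $L_0$ and $L_\beta.$
\end{theorem}
We first deal with the two situations which were excluded in Theorem \ref{th-convex}. If $\pi\colon X\dashrightarrow C$ is a non-constant map to a curve and $m$ is a measure without atoms on $C,$ the pull-back of $m$ is diffuse on every cover where $\pi$ is holomorphic. We denote by $\pi^\circ m$ the corresponding current on $X.$
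\begin{lemma}\label{le-fibered}
The map $f$ is fibered if and only if $\rho^\circ T$ has a first integral for some cover $\rho.$ In that case, $\pi$ and $g$ can be chosen so that $T=\pi^\circ m$ for a measure $m$ without atoms with $g^*m=\lambda m,$ and $\Pc=\{u\circ\pi\,|\,m+\ddc u\geq0\}.$
\end{lemma}
\begin{proof}
If $f$ is fibered, let $\mu$ be the equilibrium measure of $g.$ Then $T+\pi^\circ\mu$ is isotropic by Lemma \ref{le-iso}. By Lemma \ref{le-face} applied to this sum, $T$ has the same first integrals as $\pi^\circ\mu,$ so it has one.

Conversely, let $p$ be a first integral of $\rho^\circ T.$ One of the elementary symmetric functions of the values of $p$ on the fibers of $\rho$ is non-constant, and it is a first integral of $T.$ On a modification $\sigma\colon X'\to X,$ its Stein factorization gives a holomorphic map $\pi\colon X'\to C$ with connected fibers. The class of $\sigma^\circ T$ is $Q$-orthogonal to the class of a fiber, so it equals $\{\pi^*\omega_C\}$ for an area form $\omega_C.$ Every $\pi^*\omega_C$-p.s.h. function is constant on the fibers. Hence $\sigma^\circ T=\pi^*m,$ where $m$ has no atom, and the elements of $\Pc$ have the announced form. All the functions of this form belong to $\Pc,$ because the pull-backs of $m$ are diffuse.

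By \eqref{eq-action}, for each smooth function $u$ on $C,$ the function $u\circ\pi\circ f$ is constant on the generic fibers of $\pi.$ So $\pi\circ f=g\circ\pi$ for a holomorphic map $g.$ Then $g^*m=\lambda m,$ and $g$ has degree $\lambda.$
\end{proof}

The second half of the next proof is a variant of Simpson's theorem \cite{Sim} on the leaves of a holomorphic $1$-form.
\begin{lemma}\label{le-form}
Assume that $f$ is not fibered and that some cover $\rho$ carries a non-zero holomorphic $1$-form $\eta$ with $\eta\wedge\rho^\circ T=0.$ Then $\Cc=\{T\}.$
\end{lemma}
\begin{proof}
On any cover, such a form is unique up to a scalar. Indeed, if $\eta'$ is another one then $\eta\wedge\eta'$ vanishes on the support of a diffuse current, hence everywhere. The ratio $\eta'/\eta$ is constant, as otherwise it would be a first integral, contrary to Lemma \ref{le-fibered}.

Seen on $X,$ the form $\eta$ is multivalued. By uniqueness on fiber products, its branches differ by roots of unity, and their pull-backs by $f$ are constant multiples of them. So $f$ lifts to the cyclic cover on which $\eta$ becomes single-valued. A K\"ahler model of this cover is obtained by desingularizing the closure of the graph of $\eta$ in $\Pb(T^*X\oplus\Cb),$ and $\eta$ is holomorphic on it. The lift has the same dynamical degrees as $f,$ by the comparison of classes used in Lemma \ref{le-iso}. It is enough to prove the result for the lift. We can thus assume that $\eta$ is defined on $X$ and that $f^*\eta=a\eta$ with $a\in\Cb.$

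Let $\theta:=i\eta\wedge\bar\eta.$ For each holomorphic cover $\rho,$ the classes of $\rho^\circ T$ and $\rho^*\theta$ are $Q$-orthogonal, hence proportional. By push-forward, the ratio does not depend on $\rho.$ Using the two projections from a desingularized graph of $f,$ we get $|a|^2=\lambda.$

The group $\Gamma\subset\Cb$ of periods of $\eta$ spans $\Cb$ over $\Rb$ and satisfies $a\Gamma\subset\Gamma.$ It is not discrete, since the map $X\to\Cb/\Gamma$ would give a first integral. Suppose that it is not dense. After scaling $\eta,$ its closure is $\mathbb Z+i\Rb,$ so $a$ is an integer. If a holomorphic form $\eta'$ satisfies $f^*\eta'=a\eta'$ then $f^*(\eta\wedge\eta')=\lambda\,\eta\wedge\eta'.$ By \eqref{eq-gap}, $\eta\wedge\eta'=0,$ so $\eta'$ is proportional to $\eta.$ Therefore $\eta$ and $\bar\eta$ span the kernel of $f^*-a$ on $H^1(X,\Cb),$ which is defined over $\mathbb Q.$ This makes $\Gamma$ discrete, a contradiction. So $\Gamma$ is dense.

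Since $\{T\}$ is a multiple of $\{\theta\},$ it remains to show that every $\theta$-p.s.h. function $u$ is constant. We can assume that $u$ is bounded. The positive current $(\theta+\ddc u)\wedge\theta$ has zero mass, so $\ddc u\wedge\theta=0.$ An integration by parts gives $\partial u\wedge\eta=0.$ Say that a point is {\em good} if it has a neighborhood on which every bounded $\theta$-p.s.h. function is a function of a local primitive of $\eta.$ The points where $\eta\neq0$ are good.

Let $Z$ be a connected component of the zero set of $\eta.$ Near $Z,$ the form $\eta$ has a primitive $\zeta$ vanishing on $Z.$ Let $H$ be the connected component of $\{\zeta=0\}$ which contains $Z.$ If $H=Z$ then $\zeta$ is proper near $Z,$ so the foliation defined by $\eta$ has infinitely many compact leaves. By the Jouanolou-Ghys theorem \cite{Ghy}, it then has a meromorphic first integral, which is excluded. So $H$ contains a good point.

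Near any $x\in H,$ write $\zeta=h^n$ where the germ $h$ is not a proper power. The Milnor fibers of $h$ are connected \cite[Chapter 3]{Dim}, so $u=U(h)$ on a neighborhood $W$ of $x$ which does not depend on $u.$ If $H\cap W$ contains a good point then, since $h$ is open, $U(z)$ is a function of $z^n$ on a fixed neighborhood of $0,$ and $x$ is good. As $H$ is connected, all its points are good.

Thus every point of $X$ is good. By compactness, for small $c\in\Cb,$ the local formulas $u=U(\zeta)$ and $\tau_cu:=U(\zeta+c)$ define an operator $\tau_c$ on bounded $\theta$-p.s.h. functions. We have $\tau_c\tau_{c'}=\tau_{c+c'}$ for small $c$ and $c',$ so these operators extend to an action of $\Cb.$ If $c$ is the integral of $\eta$ along a path from $x$ to $y$ then $u(y)=(\tau_cu)(x),$ as one sees by subdividing the path. Hence the quasi-subharmonic function $c\mapsto(\tau_cu)(x)$ is $\Gamma$-periodic. It is constant because $\Gamma$ is dense, and so is $u.$
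\end{proof}

\begin{proof}[Proof of Theorem \ref{th-action}]
By Lemma \ref{le-fibered} and Lemma \ref{le-form}, Theorem \ref{th-convex} applies to $T$ and to $\rho^\circ T$ for every cover $\rho.$ Let $t$ be the function that it gives on $X.$ By \eqref{eq-action}, $t\circ f=\phi(t)$ for a Lipschitz function $\phi.$ The main point is that $t$ is constant on almost every fiber of $f.$

Let $\rho\colon Y\to X$ be a smooth model of the Galois closure of $f^2,$ constructed as in the proof of \eqref{eq-action}. It comes with maps $\rho_j\colon Y\to X$ which enumerate the fiber of $f^2$ over $\rho(y).$ The finite Galois group $G$ acts bimeromorphically on $Y,$ fixes $\rho$ and permutes the $\rho_j$ transitively. Let $\Dc_Y$ and $t_Y$ be associated to $\rho^\circ T.$ The group $G$ preserves $\Dc_Y,$ so $t_Y\circ\gamma=h_\gamma(t_Y)$ for each $\gamma\in G,$ with $h_\gamma$ continuous. The maps $h_\gamma$ form a finite group of homeomorphisms of an interval, which has at most two elements. Hence the orbits of $G$ in $\Dc_Y$ have at most two elements.

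Since $\rho_j^\circ T=\lambda^{-2}\rho^\circ T,$ the functions $t\circ\rho_j$ belong to $\Dc_Y.$ So there are at most two distinct ones. If the functions $t\circ f\rho_j=\phi(t\circ\rho_j)$ are all equal then $t$ is constant on almost every fiber of $f,$ because the $f\rho_j$ run through the fiber over $\rho.$ Otherwise, there are exactly two functions $t\circ\rho_j$ and their compositions with $\phi$ are distinct. Then $f\rho_i=f\rho_j$ implies $t\circ\rho_i=t\circ\rho_j,$ which gives the same conclusion.

It follows that every $u\in\Dc$ is constant on almost every fiber of $f.$ The two operators in \eqref{eq-action} are then inverse to each other, so $\Lambda$ is an affine homeomorphism of $\Cc.$ It preserves the arc of extreme points $\{L_s\},$ hence its pair of endpoints. Therefore
$$\ddc(t\circ f)=\lambda(\Lambda L_\alpha-\Lambda L_\beta)=\pm\lambda\,\ddc t.$$
As $\lambda>1,$ we can add a constant to $t$ to get $t\circ f=\pm\lambda t.$ The essential range of $t$ is invariant under multiplication by $\lambda^2,$ which gives the possible values of $\alpha$ and $\beta.$ The definition of $L_s$ yields $\Lambda L_s=L_{\pm s/\lambda}.$ To conclude, observe that a probability measure on $[\alpha,\beta]$ which is invariant under $s\mapsto s/\lambda^2$ is carried by $\{\alpha,0,\beta\}.$
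\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
Let $T$ be a Green current. If $f$ is fibered then by Lemma \ref{le-fibered}, $T=\pi^\circ m$ for a measure without atoms, so $T$ is not extremal.

Assume that $f$ is not fibered. By Lemma \ref{le-face}, it suffices to show that $T$ is an extreme point of $\Cc.$ This is clear if $\Cc=\{T\}.$ Otherwise, Theorem \ref{th-action} gives a convex combination
$$T=c_-L_{-\infty}+c_0L_0+c_+L_{+\infty},$$
where the first term is omitted if $\alpha=0$ and the last one if $\beta=0.$ So
$$L_0=T+\ddc\big(c_+t^++c_-(-t)^+\big).$$
Since $f^*T=\lambda T,$ the map $\Lambda$ is the restriction of $\lambda^{-1}f^*$ to $\Cc,$ and thus $f^*L_0=\lambda L_0.$ As $T$ has minimal singularities, $c_+t^++c_-(-t)^+$ is bounded from above. This forces $c_\pm=0.$ Hence $T=L_0,$ which is an extreme point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-cone}]
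Let $T$ be a Green current of mass $1$ and let $S$ be a positive closed current of mass $1$ with $f^*S=\lambda S.$ Then $S=T+\ddc u$ with $u$ bounded from above. On each holomorphic cover, the Lelong numbers of $\rho^*S$ are thus at least those of $\rho^*T,$ and $\rho^*S\geq D_\rho.$ So the currents $S$ under consideration are exactly the fixed points of $\Lambda$ in $\Cc.$

If $f$ is not fibered, \textbf{1)} follows from Theorem \ref{th-action}: either $\Cc=\{T\},$ or $T=L_0$ and $\Lambda$ fixes or exchanges the pluripolar currents attached to the infinite endpoints. If $f$ is fibered, Lemma \ref{le-fibered} identifies the cone with the cone of positive measures $m'$ on $C$ such that $g^*m'=\lambda m'.$ Each of them is the sum of a multiple of the equilibrium measure and of a measure on the exceptional set of $g.$ This set has at most two points if $C=\Pb^1$ \cite{FLM}, \cite{Lyu}, and it is empty if $C$ is a torus. The equilibrium measure corresponds to $T$ and the Dirac masses correspond to divisors. This completes \textbf{1)}.

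Now assume that $f$ is not fibered and let $T$ be a diffuse current of mass $1$ with $f^\circ T=\lambda T.$ By Theorem \ref{th-action}, it is a convex combination of at most three extreme points of $\Cc.$ Those which occur are diffuse, so they are extremal by Lemma \ref{le-face}. This is \textbf{2)}. If $T$ is non-pluripolar then $L_{\pm\infty}$ cannot occur, so $T$ is extremal. Applying this to the sum of two such currents shows that they are proportional, which proves \textbf{3)}.
\end{proof}

\begin{thebibliography}{BEGZ10}

\bibitem[Ale97]{Ale} H.~Alexander. Holomorphic chains and the support hypothesis conjecture. {\em J. Amer. Math. Soc.}, 10:123--138, 1997.

\bibitem[BT87]{BT} E.~Bedford and B.~A. Taylor. Fine topology, \v{S}ilov boundary, and $(dd^c)^n$. {\em J. Funct. Anal.}, 72:225--251, 1987.

\bibitem[BEGZ10]{BEGZ} S.~Boucksom, P.~Eyssidieux, V.~Guedj and A.~Zeriahi. Monge-Amp\`ere equations in big cohomology classes. {\em Acta Math.}, 205:199--262, 2010.

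\bibitem[BFJ08]{BFJ} S.~Boucksom, C.~Favre and M.~Jonsson. Degree growth of meromorphic surface maps. {\em Duke Math. J.}, 141:519--538, 2008.

\bibitem[Buf11]{Buf} X.~Buff. Courants dynamiques pluripolaires. {\em Ann. Fac. Sci. Toulouse Math.}, 20:203--214, 2011.

\bibitem[CG04]{CG} D.~Coman and V.~Guedj. Invariant currents and dynamical Lelong numbers. {\em J. Geom. Anal.}, 14:199--213, 2004.

\bibitem[DF21]{DF} N.-B. Dang and C.~Favre. Spectral interpretations of dynamical degrees and applications. {\em Ann. of Math.}, 194:299--359, 2021.

\bibitem[Dem82]{Dem82} J.-P. Demailly. Courants positifs extr\^emaux et conjecture de Hodge. {\em Invent. Math.}, 69:347--374, 1982.

\bibitem[Dem92]{Dem92} J.-P. Demailly. Regularization of closed positive currents and intersection theory. {\em J. Algebraic Geom.}, 1:361--409, 1992.

\bibitem[DDG10]{DDG} J.~Diller, R.~Dujardin and V.~Guedj. Dynamics of meromorphic maps with small topological degree I: from cohomology to currents. {\em Indiana Univ. Math. J.}, 59, 2010. arXiv:0803.0955.

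\bibitem[Dim92]{Dim} A.~Dimca. {\em Singularities and topology of hypersurfaces}. Universitext, Springer, 1992.

\bibitem[DS04]{DS04} T.-C. Dinh and N.~Sibony. Regularization of currents and entropy. {\em Ann. Sci. \'Ecole Norm. Sup.}, 37:959--971, 2004.

\bibitem[DS10]{DS10} T.-C. Dinh and N.~Sibony. Dynamics in several complex variables: endomorphisms of projective spaces and polynomial-like mappings. In {\em Holomorphic dynamical systems}, Lecture Notes in Math. 1998, Springer, 2010.

\bibitem[EFS92]{EFS} A.~Eremenko, B.~Fuglede and M.~Sodin. On the Riesz charge of the lower envelope of $\delta$-subharmonic functions. {\em Potential Anal.}, 1:191--204, 1992.

\bibitem[FS94]{FS} J.~E. Forn{\ae}ss and N.~Sibony. Complex dynamics in higher dimensions. In {\em Complex potential theory}, pages 131--186, Kluwer, 1994.

\bibitem[FLM83]{FLM} A.~Freire, A.~Lopes and R.~Ma\~n\'e. An invariant measure for rational maps. {\em Bol. Soc. Brasil. Mat.}, 14:45--62, 1983.

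\bibitem[Ghy00]{Ghy} \'E.~Ghys. \`A propos d'un th\'eor\`eme de J.-P. Jouanolou concernant les feuilles ferm\'ees des feuilletages holomorphes. {\em Rend. Circ. Mat. Palermo}, 49:175--180, 2000.

\bibitem[Gue05]{Gue05} V.~Guedj. Courants extr\'emaux et dynamique complexe. {\em Ann. Sci. \'Ecole Norm. Sup.}, 38:407--426, 2005.

\bibitem[Gue10]{Gue10} V.~Guedj. Propri\'et\'es ergodiques des applications rationnelles. In {\em Panor. Synth\`eses} 30, Soc. Math. France, 2010. Section numbers refer to arXiv:math/0611302.

\bibitem[Koi21]{Koi} T.~Koike. Holomorphic foliation associated with a semi-positive class of numerical dimension one. Preprint, 2021.

\bibitem[Lyu83]{Lyu} M.~Lyubich. Entropy properties of rational endomorphisms of the Riemann sphere. {\em Ergodic Theory Dynam. Systems}, 3:351--385, 1983.

\bibitem[NR95]{NR} T.~Napier and M.~Ramachandran. Structure theorems for complete K\"ahler manifolds and applications to Lefschetz type theorems. {\em Geom. Funct. Anal.}, 5:809--851, 1995.

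\bibitem[Sib99]{Sib} N.~Sibony. Dynamique des applications rationnelles de $\Pb^k$. In {\em Panor. Synth\`eses} 8, pages 97--185, Soc. Math. France, 1999.

\bibitem[Sim93]{Sim} C.~Simpson. Lefschetz theorems for the integral leaves of a holomorphic one-form. {\em Compositio Math.}, 87:99--113, 1993.

\bibitem[Taf21]{Taf} J.~Taflin. On chain recurrence classes of endomorphisms of $\Pb^k$. arXiv preprint, 2021.

\bibitem[TV18]{TV} X.~Tolsa and A.~Volberg. On Tsirelson's theorem about triple points for harmonic measure. {\em Int. Math. Res. Not.}, 2018.

\bibitem[Tot00]{Tot} B.~Totaro. The topology of smooth divisors and the arithmetic of abelian varieties. {\em Michigan Math. J.}, 48:611--624, 2000.

\end{thebibliography}

\end{document}
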